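\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\blacksquare$\par}
\begin{document}

\begin{center}
{\LARGE\bf Complete Affine K\"ahler Manifolds\\[4pt] without Comparison Geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Jia and Li showed that a complete affine K\"ahler
metric is flat if its affine K\"ahler Ricci curvature vanishes, or if its
affine K\"ahler scalar curvature vanishes and the dimension is at most five.
We give one short, self-contained proof of both results. An explicit barrier,
built from the potential and its Legendre transform, replaces the Laplacian
comparison theorem.

\medskip\noindent MSC 2020: 53A15\\
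Keywords: affine K\"ahler manifold, Legendre transform, maximum principle.

\section*{Introduction}

Let $M$ be a smooth $n$-manifold with a flat torsion-free connection $D$. A
Riemannian metric $G$ on $M$ is called affine K\"ahler, or Hessian, if in each
small affine chart $G=\sum f_{ij}\,dx_i\,dx_j$ for some smooth function $f$.
Subscripts on functions denote partial derivatives in such a chart, and
$(f^{ij})=(f_{ij})^{-1}$. The affine K\"ahler Ricci and scalar curvatures of
Cheng and Yau \cite{CY2} are
$$K_{ij}=-\big(\log\det(f_{kl})\big)_{ij},\qquad S=\frac12\sum f^{ij}K_{ij}.$$
We prove the following theorems of Jia and Li \cite{JL}. Their assumption that
$M$ is oriented is not needed.

\head{Theorem 1.} {\it A complete connected affine K\"ahler manifold with
$K\equiv0$ is flat.}

\head{Theorem 2.} {\it A complete connected affine K\"ahler manifold with
$S\equiv0$ and $n\le5$ is flat.}

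\medskip
In both cases we show that all local potentials are quadratic, which also gives
the versions for graphs.

\head{Theorem 3.} {\it Let $f$ be a smooth function on a domain in
$\mathbb R^n$ whose Hessian is a complete Riemannian metric. If $K\equiv0$,
then $f$ is a quadratic polynomial.}

\head{Theorem 4.} {\it For $n\le5$, Theorem 3 holds with $S\equiv0$ in place of
$K\equiv0$.}

\head{Remark.} The proof in \cite{JL} starts from detailed differential
inequalities for a multiple $\Phi$ of $|\nabla\log\det(f_{ij})|^2$. It maximizes
$(a^2-r^2)^2\Phi$, where $r$ is the distance from a point, bounds the Riemannian
Ricci curvature from below on a ball, and applies Laplacian comparison. This
gives $\Phi\equiv0$, and a second global argument, Calabi's \cite{Ca}, is then
invoked. The Ricci flat case has also been studied through the cubic form
\cite{LX2} and through spacelike translating solitons \cite{CQ,XL}. The proof
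in \cite{XL} follows the scheme just described, and \cite{CQ} rests on an
Omori--Yau maximum principle.

Here there is no comparison theorem, no cut locus and no cut-off function. If
$f^*$ is the Legendre transform of a normalized potential $f$, then
$\log(1+f)+\log(1+f^*)$ is a smooth barrier on {\it every} complete affine
K\"ahler manifold (Lemma 1). It yields one vanishing lemma, which serves for
both steps of both theorems. That lemma needs only a crude inequality for
$\Phi$, which takes a few lines. From Riemannian geometry we use only Bochner's
formula and the Ricci identity.

The barrier and its use are what we believe to be new. The two-step plan is
that of \cite{JL}, and Proposition 1 is a weak form of the two propositions
there. Proposition 2 is due to Calabi \cite{Ca}. Formula \eqref{ff} appears in
Li and Xu \cite{LX1}, who use $f$ and $f^*$ in test functions for entire
solutions. The sum $f+f^*$ is the pseudo-distance of \cite{CY1,JX} on the graph
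of $df$. Affine rays are used in a similar way by Shima and Yagi \cite{SY}, and
the iteration that ends Lemma 2 is the familiar doubling argument (see
\cite{PQS}).

\section{Fundamental formulas}

We may assume $n\ge2$: if $n=1$, pass to $M\times\mathbb R$ with the potential
$f(x)+t^2/2$. Let $\nabla$, $\Delta$, $R$ and $\Ric$ be the Levi-Civita
connection, Laplacian, curvature and Ricci tensor of $G$. Put
$C_X=\nabla_X-D_X$. The formula for the Christoffel symbols gives
$$\la C_XY,Z\ra=\frac12\sum f_{ijk}X^iY^jZ^k,$$
so $C$ is totally symmetric. Up to sign it is the Fubini--Pick tensor. For an
orthonormal frame $e_1,\dots,e_n$ write $C_i=C_{e_i}$. Set
$$v=\frac12\log\det(f_{ij}),\qquad T=\nabla v,\qquad \Phi=|T|^2,\qquad
J=\frac{|C|^2}{n(n-1)}.$$
A change of affine chart adds a constant to $v$, so $T$ and $\Phi$ are defined
on all of $M$. Differentiating the determinant gives $\tr C_X=\la T,X\ra$, that
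is, $\sum C_ie_i=T$. For any function $\psi$ we therefore have
\begin{equation}\label{lap}
\nabla^2\psi=Dd\psi-C_{\nabla\psi},\qquad
\Delta\psi=\sum f^{ij}\psi_{ij}-\la T,\nabla\psi\ra .
\end{equation}
In particular,
\begin{equation}\label{v}
\nabla^2v=-\tfrac12K-C_T,\qquad \Delta v=-S-\Phi .
\end{equation}
The Legendre transform of $f$, as a function of $x$, is $f^*=\sum x_kf_k-f$. It
satisfies $\nabla f^*=\sum x_k\,\partial/\partial x_k$ and
$f^*_{ij}=f_{ij}+\sum f_{ijk}x_k$. Hence \eqref{lap} gives
\begin{equation}\label{ff}
\Delta f=n-\la T,\nabla f\ra,\qquad \Delta f^*=n+\la T,\nabla f^*\ra .
\end{equation}

Since $D=\nabla-C$ is flat,
$R(X,Y)+[C_X,C_Y]=(\nabla_XC)_Y-(\nabla_YC)_X$. The left side is skew-adjoint
and the right side is self-adjoint, so both vanish. Thus $\nabla C$ is totally
symmetric, and
\begin{equation}\label{gauss}
R(X,Y)=-[C_X,C_Y],\qquad \Ric(X,Y)=\la C_X,C_Y\ra-\la C_XY,T\ra .
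\end{equation}

\section{Estimates for $\Delta\Phi$ and $\Delta J$}

\noindent{\bf Proposition 1.} {\it Suppose that $K\equiv0$, or that $S\equiv0$
and $n\le5$. Then there is a constant $m\ge1$ such that
$\Delta(\Phi^m)\ge\Phi^{m+1}$ wherever $\Phi>0$.}

\head{Proof.} Put $H=\nabla^2v$ and $s=H(T,T)/\Phi$. Then
$\la\nabla\Phi,T\ra=2\Phi s$, and so $4s^2\le|\nabla\Phi|^2/\Phi$. In both
cases $S=0$, so $\Delta v=-\Phi$ by \eqref{v}. The trace of $H$ on $T^\perp$ is
then $-(\Phi+s)$, and Bochner's formula gives
$$\frac12\Delta\Phi=|H|^2-2\Phi s+\Ric(T,T)
\ge\frac{\Phi^2+2\Phi s}{n-1}-2\Phi s+\Ric(T,T).$$
If $K=0$, then $C_T=-H$, and \eqref{gauss} gives
$\Ric(T,T)=|H|^2+\Phi s\ge\Phi s$. In general $C_T-\frac12T\otimes T$ has trace
$\Phi/2$, so
$$\Ric(T,T)=\Big|C_T-\frac12T\otimes T\Big|^2-\frac{\Phi^2}4
\ge\frac{\Phi^2}{4n}-\frac{\Phi^2}4 .$$
Hence $\frac12\Delta\Phi\ge\kappa\Phi^2-2\Phi|s|$, where
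$$\kappa=\frac1{n-1}\quad\text{in the first case},\qquad
\kappa=\frac1{n-1}-\frac{n-1}{4n}\quad\text{in the second}.$$
The second constant is positive because $(n-1)^2<4n$ for $2\le n\le5$. From
$4\Phi|s|\le\kappa\Phi^2+4s^2/\kappa$ we get
$\Delta\Phi\ge\kappa\Phi^2-|\nabla\Phi|^2/(\kappa\Phi)$. With $m=1+1/\kappa$,
$$\Delta(\Phi^m)=m\Phi^{m-1}\Big(\Delta\Phi+\frac{|\nabla\Phi|^2}{\kappa\Phi}\Big)
\ge m\kappa\,\Phi^{m+1}\ge\Phi^{m+1}.\eqno\blacksquare$$

\head{Proposition 2.} {\it If $\Phi\equiv0$, then $\Delta J\ge J^2$.}

\head{Proof.} Now $T=0$, so $\Ric(e_j,e_k)=\la C_j,C_k\ra$ and
$\tr\Ric=|C|^2$. The symmetry of $\nabla C$ gives
$\sum_i(\nabla_iC)_i=\nabla T=0$. By the same symmetry and the Ricci identity,
$$(\Delta C)_j=\sum_i(\nabla_i\nabla_jC)_i
=\sum_i\Big([R(e_i,e_j),C_i]-C_{R(e_i,e_j)e_i}\Big)
=\sum_i[[C_j,C_i],C_i]+C_{\Ric(e_j)} .$$
Take the inner product with $C_j$ and sum over $j$:
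$$\frac12\Delta|C|^2=|\nabla C|^2+\sum_{i,j}\big|[C_i,C_j]\big|^2+|\Ric|^2
\ge\frac{|C|^4}n .$$
Thus $\Delta J\ge2(n-1)J^2\ge J^2$. \qed

\section{Proof of the theorems}

From now on $(M,G)$ is complete, with distance $d$. The two lemmas make no
assumption on $K$ or $S$.

Fix $p\in M$, and let $E:U\to M$ be the exponential map of the flat connection
$D$ at $p$. Its maximal domain $U\subset T_pM\cong\mathbb R^n$ is open and
star-shaped. The map $E$ is a local affine diffeomorphism, because it is
locally the inverse of an affine chart at $p$ continued along a $D$-geodesic.
We pull back $G$, and all functions on $M$, to $U$. (In Theorems 3 and 4, $E$ is
just $x\mapsto p+x$.)

\head{Lemma 1.} {\it For each $\lambda>0$ there are a compact neighborhood
$N\subset U$ of $0$ and a smooth function $b\ge0$ on $U$ such that
$d(p,E(x))\le\lambda^{-1/2}$ for $x\in N$, and}
$$b(0)=0,\qquad b\ge\log2\ \text{ on }\partial N,\qquad
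\Delta b\le2n\lambda+\tfrac12\Phi .$$

\head{Proof.} By the Poincar\'e lemma, applied twice, $G$ has a potential $f$
on all of $U$ with $f(0)=0$ and $df(0)=0$. Along the segment $\gamma(t)=tx$ we
have $(f\circ\gamma)''=|\gamma'|^2$. Therefore
$$f(x)=\int_0^1(1-t)|\gamma'|^2dt\ge0,\qquad
f^*(x)=\int_0^1t\,|\gamma'|^2dt\ge0,$$
and $z=f+f^*$ satisfies
\begin{equation}\label{z}
z(x)=\int_0^1|\gamma'|^2dt\ge\operatorname{length}(\gamma)^2\ge d(p,E(x))^2 .
\end{equation}
Let $N=\{z\le1/\lambda\}$. The distance bound follows from \eqref{z}.

To see that $N$ is compact, consider a maximal ray $t\theta$, $0\le t<t_0$, in
$U$. On it $z(t\theta)=t\int_0^tG_{u\theta}(\theta,\theta)\,du$, which has
positive derivative for $t>0$. Suppose that $z$ were bounded on the ray. Then
$t_0<\infty$, and the ray has finite length by \eqref{z}. By completeness
$E(t\theta)$ converges as $t\to t_0$. In an affine chart about the limit it is
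an affine function of $t$, so it continues past $t_0$, a contradiction. Hence
every ray crosses $\{z=1/\lambda\}$ exactly once, and transversally. By the
implicit function theorem the crossing time is continuous in $\theta$. So $N$
is compact, with boundary $\{z=1/\lambda\}$.

Now put
$$b=\log(1+\lambda f)+\log(1+\lambda f^*).$$
Then $b(0)=0$ and $b\ge\log(1+\lambda z)$, which equals $\log2$ on
$\partial N$. For $h=f$ or $h=f^*$, write $Y=\nabla\log(1+\lambda h)$. By
\eqref{ff},
$$\Delta\log(1+\lambda h)=\frac{n\lambda}{1+\lambda h}\mp\la T,Y\ra-|Y|^2
\le n\lambda+\frac\Phi4 .$$
Adding the two inequalities finishes the proof. \qed

\head{Lemma 2.} {\it Let $\varphi\ge\Phi$ be a smooth function on $M$ and let
$m\ge1$. If $\Delta(\varphi^m)\ge\varphi^{m+1}$ wherever $\varphi>0$, then
$\varphi\equiv0$.}

\head{Proof.} Suppose that $\lambda=\varphi(p)>0$. Take $N$ and $b$ from Lemma
1, put $\delta=1/(2n+1)$, and let $x$ be a maximum point on $N$ of
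$$F=(\varphi/\lambda)^m-\delta b .$$
Since $F(x)\ge F(0)=1$, we have $\varphi(x)\ge\lambda$. If $x$ were an interior
point, then at $x$
$$0\ge\Delta F\ge(\varphi/\lambda)^m\varphi-\delta\big(2n\lambda+\tfrac12\Phi\big)
\ge\varphi-\delta\big(2n+\tfrac12\big)\varphi>0 .$$
So $x\in\partial N$, and the point $p'=E(x)$ satisfies
$$d(p,p')\le\varphi(p)^{-1/2},\qquad \varphi(p')\ge\sigma\,\varphi(p),\qquad
\sigma=(1+\delta\log2)^{1/m}>1 .$$
The constant $\sigma$ does not depend on $p$. Repeating the step gives points
$p_k$ with $\varphi(p_k)\ge\sigma^k\lambda$ and
$d(p_k,p_{k+1})\le(\sigma^k\lambda)^{-1/2}$. They form a Cauchy sequence, which
converges in $M$, while $\varphi(p_k)\to\infty$. This contradicts the
continuity of $\varphi$. \qed

\head{Proof of Theorems 1--4.} By Proposition 1, Lemma 2 applies to
$\varphi=\Phi$, so $\Phi\equiv0$. By Proposition 2, Lemma 2 then applies to
$\varphi=J$ with $m=1$, so $J\equiv0$. Hence $f_{ijk}=0$ in every affine chart.
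Every local potential is a quadratic polynomial, and $G$ is flat. \qed

\head{Remark.} The bound $n\le5$ is used only to make $\kappa$ positive, and we
claim nothing about $S\equiv0$ for $n\ge6$. The same proof applies to the
equation $\sum f^{ij}(\det(f_{kl})^a)_{ij}=0$ with $a\ne0$, which says that
$\Delta v=-\tau\Phi$ for $\tau=2a+1$. The computation in Proposition 1 becomes
$$\frac12\Delta\Phi\ge\Big(\frac{\tau^2}{n-1}-\frac{n-1}{4n}\Big)\Phi^2
-2|\tau|\,\Phi|s| .$$
So complete solutions are quadratic when $|a+\frac12|>(n-1)/(4\sqrt n)$. This
recovers \cite[Theorem 5.8.1]{LXSJ}. For $n=2$ the sharp range of $a$ was found
by other methods in \cite{SXX}.

\end{document}
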